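\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of small solitons of the 1--D NLS with a trapping delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved that the small $H^1$ solutions of the Nonlinear Schr\"odinger Equation on the line with a trapping $\delta$ potential approach, locally in space, the family of small bound states, however low the power of the nonlinearity. We give a short self-contained proof. When the virial weight is an exact exponential, the commutator is again a Schr\"odinger operator with a $\delta$ potential, and its positivity is one application of the Cauchy--Schwarz inequality. No cutoff and no large parameter are needed. Their theorem on the selection of the ground state follows without a second virial estimate.
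\end{abstract}

\section{Introduction}

We study the small solutions of the Nonlinear Schr\"odinger Equation (NLS)
\begin{equation}\label{nls}
\im\dot u=Hu+f(u),\qquad f(u)=g(|u|^2)u,\qquad u|_{t=0}=u_0\in H^1(\R,\C).
\end{equation}
Here $H=-\partial_x^2-\delta(x)$ is the self-adjoint operator with domain
\[
D(H)=\{u\in H^1(\R)\cap H^2(\R\setminus\{0\}) : u'(0^+)-u'(0^-)=-u(0)\}.
\]
We write $(u,v)=\int_\R u\overline v\,dx$ and $\ip uv=\Re(u,v)$, also for the duality between $H^{-1}$ and $H^1$. Thus
\begin{equation}\label{form}
\ip{Hu}{v}=\ip{u'}{v'}-\Re\big(u(0)\overline{v(0)}\big)\quad\text{for }u,v\in H^1 .
\end{equation}
The function $g\in C([0,\infty),\R)\cap C^2((0,\infty),\R)$ is assumed to satisfy, for some $p>0$,
\begin{equation}\label{hyp}
|g^{(k)}(s)|\le Cs^{p-k}\quad\text{for $0<s\le 1$ and $k=0,1,2$.}
\end{equation}
The model case is $f(u)=\pm|u|^{2p}u$. We put $G(s)=\int_0^sg$ and use the following notation.
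\begin{itemize}
\item $\varphi=2^{-1/2}e^{-|x|/2}$ is the normalized solution of $H\varphi=-\frac14\varphi$, and $P_cH^1=\{\xi\in H^1:(\xi,\varphi)=0\}$.
\item $\|u\|_{L^2_\gamma}=\|e^{\gamma|x|}u\|_{L^2}$ and $\|u\|_{H^1_\gamma}=\|e^{\gamma|x|}u\|_{H^1}$ for $\gamma\in\R$.
\item For a map defined on $\C=\R^2$, $D$ is the real differential, and $D_1$, $D_2$ are the derivatives in the directions $1$, $\im$.
\end{itemize}

The standing waves of \eqref{nls} that bifurcate from $\varphi$ are described by the next statement, taken from \cite{CM}. A short construction is given in Appendix \ref{app}.

\begin{proposition}[Bound states]\label{prop:Q}
For some $\gamma_0\in(0,\frac12)$ and $a_0>0$ there are maps $Q\in C^1(\{|z|<a_0\},H^1_{\gamma_0})$ and $E\in C([0,a_0^2),\R)$ with
\begin{equation}\label{Qeq}
Q[e^{\im\theta}z]=e^{\im\theta}Q[z],\qquad HQ[z]+f(Q[z])=E(|z|^2)Q[z],
\end{equation}
with $|E(|z|^2)+\frac14|\lesssim|z|^{2p}$ and, for $k=0,1$,
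\begin{equation}\label{Qest}
\|D^k(Q[z]-z\varphi)\|_{H^1_{\gamma_0}}\lesssim|z|^{2p+1-k}.
\end{equation}
If $p>1/2$, then $Q$ is of class $C^2$ and \eqref{Qest} holds also for $k=2$.
\end{proposition}

We fix any family with these properties, for instance the one of \cite{CM}, and we set
\[
\gamma=\gamma_0\min\{p,1/2\}.
\]
Our purpose is to give a simple proof of the main theorem of Cuccagna and Maeda \cite{CM}, which is the following. In both theorems below, uniqueness refers to $z$ in a fixed neighborhood of $0$.

\begin{theorem}\label{thm:1}
Let $p>0$. There are $\epsilon_0,C>0$ with the following property. If $\epsilon:=\|u_0\|_{H^1}<\epsilon_0$, the solution of \eqref{nls} is global and has at each time a unique decomposition
\begin{equation}\label{dec1}
u(t)=Q[z(t)]+\xi(t),\qquad \xi(t)\in P_cH^1 .
\end{equation}
Moreover
\begin{gather}
|z(t)|+\|\xi(t)\|_{H^1}\le C\epsilon\quad\text{for all }t,\label{bound1}\\
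\int_0^\infty\|\xi(t)\|_{H^1_{-\gamma}}^2\,dt\le C\epsilon^2.\label{decay1}
\end{gather}
\end{theorem}

The second theorem of \cite{CM}, on the selection of the ground state, is stated in the coordinates of Gustafson, Nakanishi and Tsai \cite{GNT}.

\begin{definition}
For $|z|<a_0$, let $\mathcal H_c[z]$ be the set of the $\eta\in L^2$ with $\ip{\im\eta}{D_jQ[z]}=0$ for $j=1,2$.
\end{definition}

\begin{theorem}\label{thm:2}
Let $p>1/2$. There are $\epsilon_0,C>0$ such that, if $\epsilon:=\|u_0\|_{H^1}<\epsilon_0$, the solution of \eqref{nls} has at each time a unique decomposition $u(t)=Q[z(t)]+\eta(t)$ with $\eta(t)\in\mathcal H_c[z(t)]$. The estimates \eqref{bound1} and \eqref{decay1} hold with $\eta$ in place of $\xi$, and
\begin{equation}\label{limit}
\lim_{t\to+\infty}z(t)\,e^{\im\int_0^tE(|z(s)|^2)\,ds}\quad\text{exists in }\C .
\end{equation}
\end{theorem}

In \cite{CM} the bound \eqref{hyp} is required also for $k=3$, and \eqref{decay1} is stated with $C\epsilon$ on the right. Our proof of Theorem \ref{thm:1} uses \eqref{hyp} only for $k=0,1$. We prove Theorem \ref{thm:1} in Sect.~\ref{sec:1} and deduce Theorem \ref{thm:2} from it in Sect.~\ref{sec:2}.

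The study of small solitons trapped by a potential goes back to Soffer and Weinstein \cite{SW}. In the energy space it was carried out in \cite{GNT} for dimension three and by Mizumachi \cite{Miz} for dimension one. Masaki, Murphy and Segata \cite{MMS} treated the $\delta$ potential with $p\ge2$ by Strichartz estimates, and obtained scattering as well. All $p>0$ were reached in \cite{CM} with the virial method of Kowalczyk, Martel and Mu\~noz \cite{KMM1,KMM2}. Later, Cuccagna and Maeda \cite{CM24} combined the same virial functional with Kato smoothing to treat generic regular potentials, for which they also proved that $|z(t)|$ converges for every $p>0$.

The outline of our proof is that of \cite{CM}: a virial functional is applied to $\xi$ and is expressed, as in \cite{KMM1,KMM2}, in terms of a localized function $w=\zeta\xi$. The splitting of the nonlinearity and the bound \eqref{f2} also come from \cite{CM}. Lemma \ref{lem:nonlin} is an inequality of Kowalczyk, Martel and Mu\~noz, and we reprove it by their integration by parts.

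What changes is the proof of positivity. In \cite{CM,CM24} the weight $\zeta$ is $e^{-|x|/A}$, flattened near the origin by a cutoff. Positivity is obtained in \cite{CM} for $A\gg1$, by perturbation from the positivity of $H$ on its continuous subspace. This requires absorbing a potential created by the cutoff, as well as the failure of $w$ to be orthogonal to $\varphi$. We keep the corner and take $\zeta=e^{-\gamma|x|/2}$. The corner only adds to the $\delta$ already present, so the commutator is exactly
\[
\|w'\|_{L^2}^2-\tfrac{1+\gamma}{2}|w(0)|^2 .
\]
Since $\varphi/\zeta$ is again an exponential, the condition $(\xi,\varphi)=0$ is exactly a formula for $w(0)$ in terms of $w'$. So the perturbation argument disappears.

Two other parts of \cite{CM} are removed. The bound states come from a scalar first order ODE, in place of a fixed point argument with weighted resolvent estimates. Theorem \ref{thm:2} comes from a comparison of the two decompositions, in place of a second virial estimate.

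\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Hypothesis \eqref{hyp} survives when $p$ is decreased, so in this section we assume $p\le1/2$. Then $\gamma=p\gamma_0\le1/4$. Implicit constants depend only on $g$, $p$ and the family $Q$.

\subsection{Coordinates and equations}

By \eqref{hyp}, $f$ is of class $C^1$ and $|Df(a)|\lesssim|a|^{2p}$ for $|a|\le1$. Hence, for $|a|,|b|\le1/2$,
\begin{align}
|f(a+b)-f(a)|&\lesssim(|a|+|b|)^{2p}|b|,\label{f1}\\
|f(a+b)-f(a)-f(b)|&\lesssim|a|^{2p}|b|.\label{f2}
\end{align}
Indeed, \eqref{f2} follows from \eqref{f1} if $|b|\le|a|$. If $|a|\le|b|$, symmetry gives the bound $|b|^{2p}|a|$, which is at most $|a|^{2p}|b|$ because $2p\le1$.

The only fact about \eqref{nls} that we quote is local well posedness, see \cite{FOO} and \cite[Theorem 3.7.1]{Caz}. Each $u_0\in H^1$ gives a unique maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$. It conserves $\|u\|_{L^2}$ and $\ip{Hu}{u}+\int G(|u|^2)\,dx$, and it is global if it stays bounded in $H^1$. Now $\ip{Hu}{u}\ge\frac12\|u'\|_{L^2}^2-\frac12\|u\|_{L^2}^2$, and $|G(s)|\lesssim s$ for $s\le1$. So, by continuity, for small $\epsilon$ the solution is global and $\|u(t)\|_{H^1}\lesssim\epsilon$.

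Let $\Lambda(z)=(Q[z],\varphi)$. By \eqref{Qest}, $\Lambda(0)=0$ and, after decreasing $a_0$, $|D\Lambda-\mathrm{id}|\le1/2$. Thus $\Lambda$ is a $C^1$ diffeomorphism onto a neighborhood of $0$, with Lipschitz inverse. Since $u-Q[z]\in P_cH^1$ means $\Lambda(z)=(u,\varphi)$, we obtain the unique decomposition \eqref{dec1} and the bound \eqref{bound1}, with $z\in C^1(\R,\C)$.

Write $Q=Q[z]$, $E=E(|z|^2)$ and $\Theta=\dot z+\im Ez$. The first identity in \eqref{Qeq} gives $DQ(\im z)=\im Q$, and then the second gives
\[
\im\dot\xi=H\xi+f(Q+\xi)-f(Q)-\im DQ\,\Theta .
\]
Pairing with $\varphi$ we find $\im D\Lambda(z)\Theta=(f(Q+\xi)-f(Q),\varphi)$, so that $|\Theta|\lesssim\epsilon^{2p}\|\xi\|_{L^2_{-\gamma}}$ by \eqref{f1}. Also $|Q|\lesssim\epsilon e^{-\gamma_0|x|}$ by \eqref{Qest}, so \eqref{f2} yields
\[
|f(Q+\xi)-f(Q)-f(\xi)|\lesssim\epsilon^{2p}e^{-2\gamma|x|}|\xi| .
\]
Therefore
\begin{equation}\label{xieq}
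\im\dot\xi=H\xi+f(\xi)+R,\quad\text{with $R\in C(\R,L^2)$ and }\ \|R\|_{L^2_\gamma}\lesssim\epsilon^{2p}\|\xi\|_{L^2_{-\gamma}}.
\end{equation}

\subsection{The commutator estimate}

Set
\[
\zeta=e^{-\gamma|x|/2},\qquad w=\zeta\xi,\qquad\psi(x)=\int_0^x\zeta^2,\qquad S=\psi\partial_x+\tfrac12\zeta^2,
\]
and let $\mathcal J(\xi)=\frac12\ip{\im\xi}{S\xi}$. The function $\psi$ is bounded, and $S:H^1\to L^2$ is bounded and skew-symmetric. Each of the next three lemmas rests on the identity
\begin{equation}\label{ibp}
\int_\R\sgn(x)\,h'\,dx=-2h(0)\quad\text{for }h\in W^{1,1}(\R).
\end{equation}

\begin{lemma}\label{lem:virial}
Let $\xi\in C(\R,H^1)\cap C^1(\R,H^{-1})$ solve $\im\dot\xi=H\xi+F$ with $F\in C(\R,L^2)$. Then
\begin{equation}\label{virial}
\frac{d}{dt}\mathcal J(\xi)=\|w'\|_{L^2}^2-\frac{1+\gamma}{2}|w(0)|^2+\ip{F}{S\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\xi\in C(\R,D(H))\cap C^1(\R,H^1)$. Then $\frac d{dt}\mathcal J(\xi)=\ip{\im\dot\xi}{S\xi}$. Because $\psi(0)=0$, we have $S\xi\in H^1$, $(S\xi)(0)=\frac12\xi(0)$ and $\ip{\xi'}{\psi\xi''}=-\frac12\|\zeta\xi'\|_{L^2}^2$, where $\xi''$ is taken on $x\ne0$. So, by \eqref{form},
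\[
\ip{H\xi}{S\xi}+\tfrac12|w(0)|^2=\ip{\xi'}{\psi\xi''+\tfrac32\zeta^2\xi'+\zeta\zeta'\xi}=\ip{\zeta\xi'}{w'} .
\]
Since $\zeta\xi'=w'+\frac\gamma2\sgn(x)w$, identity \eqref{ibp} with $h=|w|^2$ shows that the last term is $\|w'\|_{L^2}^2-\frac\gamma2|w(0)|^2$. This proves \eqref{virial}.

In general, apply this to $n(H+n)^{-1}\xi$ and $n(H+n)^{-1}F$. As $n\to\infty$ they converge to $\xi$ in $H^1$ and to $F$ in $L^2$, locally uniformly in $t$. Hence we can pass to the limit in the integrated form of \eqref{virial}.
\end{proof}

\begin{lemma}\label{lem:coerc}
If $\xi\in P_cH^1$, then $|w(0)|^2\le\frac23\|w'\|_{L^2}^2$ and $\|\xi\|_{H^1_{-\gamma}}\lesssim\|w'\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $b=\frac{1-\gamma}2\ge\frac38$. The function $h=e^{-b|x|}w=\sqrt2\,\varphi\xi$ has integral zero, so \eqref{ibp} reads
\[
-2w(0)=\int_\R\sgn(x)e^{-b|x|}w'\,dx .
\]
By Cauchy--Schwarz, $4|w(0)|^2\le b^{-1}\|w'\|_{L^2}^2$, which gives the first claim. It follows that $|w(x)|\le(1+|x|^{1/2})\|w'\|_{L^2}$, and so $\|\xi\|_{H^1_{-\gamma}}=\|\zeta w\|_{H^1}\lesssim\|w'\|_{L^2}$.
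\end{proof}

\begin{lemma}\label{lem:nonlin}
If $\xi\in H^1$ and $\|\xi\|_{L^\infty}\le1$, then $|\ip{f(\xi)}{S\xi}|\lesssim\|\xi\|_{L^\infty}^{2p}\|w'\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $h=\zeta^2|\xi|^{2p+2}=e^{p\gamma|x|}|w|^{2p+2}$. Since $2\Re(f(\xi)\overline{\xi'})=(G(|\xi|^2))'$, we have
\[
|\ip{f(\xi)}{S\xi}|=\frac12\Big|\int_\R\zeta^2\big(|\xi|^2g(|\xi|^2)-G(|\xi|^2)\big)dx\Big|\lesssim\int_\R h\,dx .
\]
On the other hand,
\[
\sgn(x)h'\ge p\gamma h-(2p+2)|\xi|^{p}h^{1/2}|w'| ,
\]
and the left side has nonpositive integral by \eqref{ibp}. By Cauchy--Schwarz we conclude that $p\gamma\,(\int h)^{1/2}\le(2p+2)\|\xi\|_{L^\infty}^p\|w'\|_{L^2}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:1}}

By \eqref{xieq} and Lemma \ref{lem:coerc},
\[
|\ip{R}{S\xi}|\lesssim\|R\|_{L^2_\gamma}\|\xi\|_{H^1_{-\gamma}}\lesssim\epsilon^{2p}\|w'\|_{L^2}^2 .
\]
We apply Lemma \ref{lem:virial} with $F=f(\xi)+R$. Since $\frac{1+\gamma}2\cdot\frac23\le\frac5{12}$, Lemmas \ref{lem:coerc} and \ref{lem:nonlin} give, for small $\epsilon$,
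\[
\frac d{dt}\mathcal J(\xi)\ge\Big(\frac7{12}-C\epsilon^{2p}\Big)\|w'\|_{L^2}^2\gtrsim\|\xi\|_{H^1_{-\gamma}}^2 .
\]
As $|\mathcal J(\xi)|\lesssim\epsilon^2$ at all times, integration in $t$ proves \eqref{decay1}.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Now $p>1/2$, so $\gamma=\gamma_0/2$ and $Q$ is of class $C^2$. The map
\[
(z,u)\longmapsto\big(\ip{\im(u-Q[z])}{D_jQ[z]}\big)_{j=1,2}
\]
is of class $C^1$ near the origin of $\C\times H^{-1}$. It vanishes at the origin, where its differential in $z$ is the isomorphism $c\mapsto(\Im c,-\Re c)$. The Implicit Function Theorem gives the unique decomposition $u=Q[z]+\eta$, with $z\in C^1(\R,\C)$ and $|z|+\|\eta\|_{H^1}\lesssim\epsilon$.

To estimate $\eta$, let $u=Q[z_0]+\xi$ be the decomposition of Theorem \ref{thm:1}. Then $\eta-\xi=Q[z_0]-Q[z]$ and $\Lambda(z_0)-\Lambda(z)=(\eta,\varphi)$. Using $\eta\in\mathcal H_c[z]$ and \eqref{Qest}, we get
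\[
\|\eta-\xi\|_{H^1_{-\gamma}}\lesssim|(\eta,\varphi)|\le\sum_{j=1,2}|\ip{\im\eta}{\im^{j-1}\varphi-D_jQ[z]}|\lesssim\epsilon\|\eta\|_{L^2_{-\gamma}} .
\]
So $\|\eta\|_{H^1_{-\gamma}}\le2\|\xi\|_{H^1_{-\gamma}}$ for small $\epsilon$, and \eqref{decay1} holds for $\eta$.

The limit \eqref{limit} now follows from the usual modulation computation, as in \cite{GNT,CM}. Put $\theta=\int_0^tE(|z|^2)\,ds$, $\rho=e^{\im\theta}z$ and $v=e^{\im\theta}\eta$, and write $Q=Q[\rho]$, $E=E(|\rho|^2)$. By \eqref{Qeq} we have $v\in\mathcal H_c[\rho]$ and
\begin{equation}\label{veq}
\im\dot v+\im DQ\,\dot\rho=Lv+N,
\end{equation}
where
\[
L=H-E+Df(Q),\qquad N=f(Q+v)-f(Q)-Df(Q)v .
\]
The operator $L$ is symmetric for $\ip{\cdot}{\cdot}$, because $f$ is the gradient of $\frac12G(|\cdot|^2)$. By \eqref{hyp}, $Df$ is Lipschitz on the unit disc, so $|N|\lesssim|v|^2$.

From $\im Q=DQ(\im\rho)$ and $v\in\mathcal H_c[\rho]$ we get $\ip{Q}{v}=0$. Hence, at a fixed time and as $a\to\rho$ in $\C$, equation \eqref{Qeq} gives
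\[
\ip{(H-E)Q[a]+f(Q[a])}{v}=\big(E(|a|^2)-E\big)\ip{Q[a]-Q}{v}=o(|a-\rho|).
\]
The derivatives of the left side at $a=\rho$ therefore vanish, that is, $\ip{Lv}{D_jQ}=0$. Differentiating $\ip{\im v}{D_jQ}=0$ in time and using \eqref{veq}, we obtain
\[
\ip{\im DQ\,\dot\rho}{D_jQ}-\ip{\im v}{DD_jQ\,\dot\rho}=\ip{N}{D_jQ},\qquad j=1,2 .
\]
The left sides form the vector $(-\Im\dot\rho,\Re\dot\rho)+O(\epsilon|\dot\rho|)$. Since $|D_jQ|\lesssim e^{-2\gamma|x|}$, it follows that $|\dot\rho|\lesssim\|\eta\|_{L^2_{-\gamma}}^2$. Thus $\dot\rho\in L^1(0,\infty)$, which proves \eqref{limit}.\qed

\appendix
\section{Appendix: proof of Proposition \ref{prop:Q}}\label{app}

We use the classical first integral of the stationary equation on a half-line, as in \cite{BL}. For $\tau\le0$ let $K(\tau)=e^{-2\tau}G(e^{2\tau})$ and $\mu=e^{2p\tau}$. From $K'=2g(e^{2\tau})-2K$ and \eqref{hyp} we get $|K|+|K'|+|K''|\lesssim\mu$. For $\tau$ near $-\infty$, define $\sigma(\tau,x)$ on $x\ge0$ by
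\[
\partial_x\sigma=\kappa(\tau,\sigma):=\sqrt{\tfrac14+K(\tau-\sigma)-K(\tau)},\qquad\sigma(\tau,0)=0 .
\]
The function $\kappa-\frac12$ and its derivatives of order at most two are $O(\mu)$, uniformly in $\sigma\ge-1$. So $\sigma$ is global and increasing in $x$, and $\sigma$, $\partial_x\sigma$ are of class $C^2$. For small $z\neq0$ we set $e^\tau=|z|/\sqrt2$ and
\[
Q[z](x)=2^{-1/2}z\,e^{-\sigma(\tau,|x|)},\qquad E(|z|^2)=K(\tau)-\tfrac14 .
\]
We also set $Q[0]=0$ and $E(0)=-\frac14$. The gauge property, and the continuity of $E$ and its estimate, are immediate.

It suffices to check the equation in \eqref{Qeq} for $z>0$. On $x>0$ we then have $Q=e^{\tau-\sigma}$, so $Q'=-\kappa Q<0$ and
\[
(Q')^2=G(Q^2)-EQ^2 .
\]
Differentiating, we find $-Q''+f(Q)=EQ$ there. Since $Q$ is even and $\kappa(\tau,0)=\frac12$, we have $Q'(0^+)-Q'(0^-)=-Q(0)$. This proves \eqref{Qeq}.

For the estimates, we apply Gronwall's lemma to
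\[
\partial_x\sigma_\tau=\kappa_\tau+\kappa_\sigma\sigma_\tau,\qquad
\partial_x\sigma_{\tau\tau}=\kappa_{\tau\tau}+2\kappa_{\tau\sigma}\sigma_\tau+\kappa_{\sigma\sigma}\sigma_\tau^2+\kappa_\sigma\sigma_{\tau\tau},
\]
with zero data at $x=0$. Together with $\partial_x\sigma=\frac12+O(\mu)$, this gives
\[
|\partial_\tau^k\partial_x^l(\sigma-x/2)|\lesssim\mu(1+x)e^{C\mu x}\quad\text{for $k\le2$ and $l\le1$.}
\]
Hence, for small $\mu$ and the same $k$ and $l$, the function $y=e^{-\sigma(\tau,|x|)}-e^{-|x|/2}$ satisfies $|\partial_\tau^k\partial_x^ly|\lesssim\mu e^{-|x|/3}$. By dominated convergence, $\tau\mapsto y$ is of class $C^2$ with values in $H^1_{1/4}$, and $\|\partial_\tau^ky\|_{H^1_{1/4}}\lesssim\mu\lesssim|z|^{2p}$.

Finally, $Q[z]-z\varphi=2^{-1/2}zy$ and $|D^k\tau|\lesssim|z|^{-k}$ for $k=1,2$. So \eqref{Qest} holds with $\gamma_0=1/4$ for $z\neq0$ and $k=0,1,2$. These bounds show that $Q$ is of class $C^1$ also at $z=0$, and of class $C^2$ there when $2p>1$.\qed

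\begin{thebibliography}{99}

\bibitem{BL} H.~Berestycki and P.-L.~Lions, \textit{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{Caz} T.~Cazenave, \textit{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CM} S.~Cuccagna and M.~Maeda, \textit{On stability of small solitons of the 1--D NLS with a trapping delta potential}, SIAM J. Math. Anal. 51 (2019), 4311--4331; arXiv:1904.11869.

\bibitem{CM24} S.~Cuccagna and M.~Maeda, \textit{On small energy solutions of the Nonlinear Schr\"odinger Equation in 1D with a generic trapping potential with a single eigenvalue}, arXiv:2409.20191.

\bibitem{FOO} R.~Fukuizumi, M.~Ohta and T.~Ozawa, \textit{Nonlinear Schr\"odinger equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 837--845.

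\bibitem{GNT} S.~Gustafson, K.~Nakanishi and T.-P.~Tsai, \textit{Asymptotic stability and completeness in the energy space for nonlinear Schr\"odinger equations with small solitary waves}, Int. Math. Res. Not. 2004, no.~66, 3559--3584.

\bibitem{KMM1} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, \textit{Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space}, J. Amer. Math. Soc. 30 (2017), 769--798.

\bibitem{KMM2} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, \textit{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022), 2133--2167; arXiv:1903.12460.

\bibitem{MMS} S.~Masaki, J.~Murphy and J.~Segata, \textit{Stability of small solitary waves for the one-dimensional NLS with an attractive delta potential}, Anal. PDE 13 (2020), 1099--1128.

\bibitem{Miz} T.~Mizumachi, \textit{Asymptotic stability of small solitary waves to 1D nonlinear Schr\"odinger equations with potential}, J. Math. Kyoto Univ. 48 (2008), 471--497.

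\bibitem{SW} A.~Soffer and M.~I.~Weinstein, \textit{Multichannel nonlinear scattering for nonintegrable equations}, Comm. Math. Phys. 133 (1990), 119--146.

\end{thebibliography}

\end{document}
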